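# Stand-offs in competitive persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does a contest between two persuaders have a determinate outcome when their audience chooses among finitely many actions? I study this question in the long information design game, in which two opposed senders disclose information for as long as either wishes. The value of this game is known to solve the Mertens–Zamir system when payoffs are continuous in beliefs, but with finitely many actions they typically are not. I show that an equilibrium exists for every receiver, and that the equilibrium payoffs form an interval delimited by viscosity sub- and super-solutions of the system. Using a new comparison principle, I prove that this interval is a single point for all priors and sender preferences if and only if the receiver has no 'stand-off'. Almost every receiver has none, but a buyer choosing between two products that may be equally good does.

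## 1 Introduction

Persuaders answer one another. When one side produces favourable evidence, the other can commission more, and the exchange ends only when neither has anything to gain from continuing.

Consider two sellers who run public tests of their products before a buyer picks one. Or consider two lobbies, each able to investigate one aspect of a reform before a legislator votes. In both cases the audience has finitely many options, so an arbitrarily small piece of evidence can change its decision.

Does such a contest have an equilibrium? If so, is each side's payoff determined by preferences and prior beliefs, or does it also depend on what the audience does when exactly indifferent? This paper answers both questions for two senders with opposed interests.

The model is the *long information design* game of Koessler, Laclau, Renault and Tomala (2022a). Each sender controls public information about one state of the world. They disclose in rounds until both fall silent, and a receiver then acts. When the senders' payoff is continuous in the receiver's belief, the game has a value, which is the unique solution of the functional equations of Mertens and Zamir (1971). Continuity typically fails when the receiver has finitely many actions. To my knowledge, that case has been solved only in examples.

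The first result is that a subgame-perfect equilibrium exists for every receiver (Theorem 1). The equilibrium payoffs form an interval, whose top is the largest viscosity sub-solution of the Mertens–Zamir system and whose bottom is the smallest super-solution. Every payoff in the interval is attained with at most one disclosure.

I then ask when the interval is a single point. Call a belief a *stand-off* if the receiver's optimal actions can be divided between the senders so that each sender, by staying silent, keeps one of his own actions optimal against any small move by his rival. Theorem 3 states that the equilibrium payoff is unique, for all priors and sender preferences, exactly if there is no stand-off.

Almost every receiver satisfies this condition. The game then has the same value under every tie-breaking rule, and that value is also the limit for noisy receivers and for patient senders (Corollary 1). When the condition fails, the indeterminacy can be large. Two sellers whose products are each good or bad with equal probability can divide the market in any proportion between $3:5$ and $5:3$.

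The main step is a comparison principle (Theorem 2). The classical proof examines a point at which a sub-solution most exceeds a super-solution, and it fails if the payoff jumps there. I perturb the maximisation by the receiver's own payoff functions. This yields a maximiser that is held on the receiver's indifference set by a kink. Convexity then shows that the kink persists when one sender moves the belief slightly, which is possible only at a stand-off.

### 1.1 Related literature

The functional equations are due to Mertens and Zamir (1971, 1977). Laraki (2001a, 2001b) gave them a variational form and linked them to splitting games, and Cardaliaguet (2009) recast them as a double obstacle problem. Oliu-Barton (2018) and Laraki and Renault (2020) construct optimal strategies, the latter in a wider class of games. The closest paper is Koessler et al. (2022a), who prove that equilibrium exists and that one round of disclosure suffices when experiments are unrestricted. All of these general theorems assume a continuous payoff. Koessler et al. also solve a two-seller application explicitly, and they allow restricted experiments, which I do not.

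I rely on the continuous theory throughout. Lemma 1 is the extreme-point argument of Mertens and Zamir, and Lemma 3 is the martingale argument behind the known optimal strategies.

Making tie-breaking part of equilibrium follows Simon and Zame (1990). Koessler et al. (2022b) take this approach to one-shot competition among designers. My punishments form a simple penal code in the sense of Abreu (1988). Lipnowski, Ravid and Shishkin (2025) ask when tie-breaking matters for a single sender, and Ravindran and Cui (2020) study zero-sum persuasion about a common state.

Using semi-continuous envelopes in the definition of a viscosity solution goes back to Ishii (1985) and Barles and Perthame (1987). Comparison principles for discontinuous equations usually assume that the discontinuity can be crossed transversally (e.g. Soravia, 2006). Theorem 2 needs no such assumption. Perturbing a maximum to put it in general position is in the spirit of Jensen (1988), and the bound obtained is reminiscent of Reny's (1999) payoff security.

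### 1.2 Roadmap

Section 2 describes the model. Section 3 characterises equilibrium payoffs, and §4 determines when they are unique. Longer proofs are in the appendices.

## 2 Model

### 2.1 States and payoffs

There are two independent states $k\in K$ and $l\in L$, where $K$ and $L$ are finite. A *belief* is a pair $x=(p,q)$ in $X:=\Delta(K)\times\Delta(L)$. The prior $x_0\in X$ need not have full support. Write $p'\ll p$ if the support of $p'$ lies in that of $p$, and call $\{p':p'\ll p\}$ the *face* of $p$.

The receiver chooses an action $a$ from a finite set $A$ and earns $r(a,k,l)$. Sender 1 earns $g(a,k,l)$ and sender 2 earns $-g(a,k,l)$. The expected payoffs $r_a(x)$ and $g_a(x)$ are affine in $p$ and affine in $q$. Let $A(x)$ be the set of maximisers of $a\mapsto r_a(x)$, and let

$$u^+(x):=\max_{a\in A(x)}g_a(x),\qquad u^-(x):=\min_{a\in A(x)}g_a(x).$$

Since $A(\cdot)$ has a closed graph, $u^+$ is upper semi-continuous and $u^-$ is lower semi-continuous. By randomising over $A(x)$, the receiver can deliver any payoff in $[u^-(x),u^+(x)]$ to sender 1.

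Independence costs little. A correlated full-support prior $\mu$ with marginals $p_0,q_0$ reduces to this case on multiplying $r$ and $g$ by $\mu(k,l)/(p_0(k)q_0(l))$.

### 2.2 The senders' disclosures

A *splitting* of $p$ is a finitely supported distribution on $\Delta(K)$ with mean $p$, and similarly for $q$. Splittings are exactly the distributions of posteriors generated by finite experiments (Kamenica and Gentzkow, 2011). A sender who chooses the point mass at the current belief is *silent*.

In each period $t=0,1,\dots$, sender 1 chooses a splitting of $p_t$ and sender 2 simultaneously chooses a splitting of $q_t$. The new beliefs $p_{t+1}$ and $q_{t+1}$ are drawn independently from these. Choices and draws are public.

The game ends after the first period in which both senders are silent, and beliefs stay constant thereafter. Whether or not it ends, beliefs form a bounded martingale, so they converge a.s. to some $x_\infty$. The receiver acts on $x_\infty$.

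### 2.3 Strategies and equilibrium

A sender's *strategy* assigns a splitting to each history. It is *Markov* if it depends only on the current belief. Under any pair of strategies, the possible plays form a finitely branching tree.

**Definition 1.** A *tie-breaking rule* assigns to each convergent play a lottery over $A(x_\infty)$, measurably on each such tree. An *equilibrium* is a tie-breaking rule together with two strategies that are best replies to each other after every history. Its *payoff* is sender 1's expected payoff.

The model is symmetric: exchanging the senders replaces $(g,u^+,u^-)$ by $(-g,-u^-,-u^+)$. I therefore state most auxiliary results for sender 1 only.

### 2.4 Continuous benchmark

Write $\operatorname{cav}$ for the concave envelope in $p$ and $\operatorname{vex}$ for the convex envelope in $q$. I use the following theorem (Mertens and Zamir, 1971, 1977; Laraki, 2001b): for every continuous $f:X\to\mathbf R$, there is a unique continuous function $Mf$ such that

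$$Mf=\operatorname{cav}\min\{f,Mf\}=\operatorname{vex}\max\{f,Mf\}.\tag{MZ}$$

**Observation 1.** If $Mf(x)>f(x)$, then there is a splitting of $p$, with at most $|K|$ posteriors $p^j$, under which $Mf(\cdot,q)$ has mean $Mf(x)$ and $f(p^j,q)=Mf(p^j,q)$ for each $j$.

*Proof.* The concave envelope in (MZ) is attained by a splitting with at most $|K|$ posteriors. As $Mf(\cdot,q)$ is concave, it must be affine on their convex hull, and $f\ge Mf$ at each of them. Move each posterior toward $p$ until $f=Mf$, and adjust the weights. ∎

## 3 Equilibrium payoffs

### 3.1 A two-seller example

Each of two products is good or bad, and $p,q\in[0,1]$ are the probabilities that they are good. The buyer takes the product that is more likely to be good, and seller 1 earns $1$ if it is his and $0$ otherwise. Thus $u^+=\mathbf 1_{\{p\ge q\}}$ and $u^-=\mathbf 1_{\{p>q\}}$.

Ties may seem unimportant. If $0<p=q<1$, then either seller can edge ahead with probability close to one, by running a test that very rarely exposes his product as bad. But his rival can do the same, and if both products are good then the race can end at $(1,1)$, where nobody has anything left to disclose. We shall see that the indeterminacy at this corner spreads to every full-support prior.

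### 3.2 The Mertens–Zamir system and viscosity solutions

A *saddle function* is a bounded $w:X\to\mathbf R$ that is concave in $p$ and convex in $q$. Such a function is continuous on the relative interior of each product of faces (Rockafellar, 1970, Theorem 35.1), but may jump at the boundary.

Say that $w$ is *flat in $p$* at $x$ if $w(\cdot,q)$ is affine on a non-degenerate segment with midpoint $p$, and define flatness in $q$ similarly. By concavity, a saddle function is flat in $p$ at $x$ whenever some non-silent splitting of $p$ gives it a mean of at least $w(x)$.

**Definition 2.** A *(viscosity) sub-solution* is an upper semi-continuous saddle function $w$ that is flat in $p$ wherever $w>u^+$. A *super-solution* is a lower semi-continuous saddle function $w$ that is flat in $q$ wherever $w<u^-$. A *solution* is both.

In words, a sender who is owed more than the receiver can deliver must be able to disclose without loss. By Observation 1, $Mf$ is a solution when $u^+=u^-=f$ is continuous.

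**Lemma 1.** Let $w$ and $\tilde w$ be saddle functions, upper and lower semi-continuous respectively. Suppose that $w\le\tilde w$ at every belief at which $w$ is not flat in $p$ and $\tilde w$ is not flat in $q$. Then $w\le\tilde w$ everywhere.

*Proof.* For $\kappa>0$, let $x$ maximise $w-\tilde w+\kappa|\cdot|^2$. If $w$ were flat in $p$ at $x$, or $\tilde w$ flat in $q$, then this function would be strictly convex on a segment with midpoint $x$, which is impossible. So $w(x)\le\tilde w(x)$, whence $w-\tilde w\le2\kappa$ on $X$. Let $\kappa\to0$. ∎

In particular, $f\le f'+c$ implies $Mf\le Mf'+c$ for any constant $c$. So $M$ is monotone, and continuous in the supremum norm. The continuous functions

$$f_n^+(x):=\max_{y\in X}\{u^+(y)-n|x-y|\},\qquad f_n^-(x):=\min_{y\in X}\{u^-(y)+n|x-y|\}$$

satisfy $f_n^+\downarrow u^+$ and $f_n^-\uparrow u^-$ pointwise. We may therefore define the monotone limits

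$$v^+:=\lim_n Mf_n^+,\qquad v^-:=\lim_n Mf_n^-.$$

These are saddle functions with $v^-\le v^+$. Moreover, $v^+$ is upper semi-continuous and $v^-$ is lower semi-continuous.

### 3.3 Characterisation of equilibrium payoffs

**Theorem 1 (equilibrium payoffs).** The largest sub-solution is $v^+$, and the smallest super-solution is $v^-$. The set of equilibrium payoffs is exactly $[v^-(x_0),v^+(x_0)]$. Each is attained by an equilibrium on whose path at most one sender speaks, and only in the first period.

The proof rests on two lemmata, proved in appendices A and B. The first says that one disclosure is enough to reach beliefs at which a promised payoff can be delivered.

**Lemma 2.** Let $v^-(x)\le z\le v^+(x)$ and $z>u^+(x)$. There are a non-silent splitting $(\lambda^j,p^j)_j$ of $p$ and numbers $z^j$ such that $\sum_j\lambda^jz^j=z$ and

$$z^j\in[u^-(p^j,q),u^+(p^j,q)]\cap[v^-(p^j,q),v^+(p^j,q)]\quad\text{for each }j.$$

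**Lemma 3.** Let $w$ be a saddle function and $f$ a bounded upper semi-continuous function. Suppose that at each belief $x$, sender 1 plays a splitting under which $w(\cdot,q)$ has mean $w(x)$, and on whose support $f(\cdot,q)\ge w(\cdot,q)$. Then, whatever sender 2 does, $W:=\lim_t w(p_{t+1},q_t)$ exists a.s., $f(x_\infty)\ge W$ a.s., and $\mathbf E(W)\ge w(x_0)$.

*Proof of Theorem 1.* If $v^+(x)>u^+(x)$, then Lemma 2 with $z=v^+(x)$ shows that $v^+$ is flat in $p$ at $x$. So $v^+$ is a sub-solution.

Now let $w$ be any sub-solution. Where $w$ is not flat in $p$ and $Mf_n^+$ is not flat in $q$, we have $w\le u^+\le f_n^+\le Mf_n^+$. Lemma 1 gives $w\le Mf_n^+$ everywhere, so $w\le v^+$. The claim about $v^-$ is symmetric.

Let sender 1 be silent where $Mf_n^-\le f_n^-$ and use Observation 1 elsewhere. By Lemma 3, and since $f_n^-\le u^-$, this guarantees him $Mf_n^-(x_0)$ under every tie-breaking rule. So every equilibrium payoff is at least $v^-(x_0)$, and symmetrically at most $v^+(x_0)$. Appendix C constructs an equilibrium of the stated form for each payoff in between. ∎

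**Two-seller example, continued.** For $(p,q)\ne(0,0)$, let $v^\circ(p,q)$ equal $p/(2q)$ if $p\le q$ and $1-q/(2p)$ if $p\ge q$. Appendix G shows that

$$v^\pm(p,q)=v^\circ(p,q)\pm\tfrac12pq.$$

The length of the interval of equilibrium payoffs is thus the probability that both products are good. At the prior $(\frac12,\frac12)$, the interval is $[\frac38,\frac58]$.

## 4 Uniqueness

### 4.1 A comparison principle

For beliefs $x$ and $x'$, let $A(x;x')$ be the set of actions that maximise $r_a(x')$ among $a\in A(x)$. Since $r_a$ is affine in $q$, the set $A(x;(p,q'))$ consists of the actions that are optimal once $q$ has moved slightly toward $q'$. Define

$$s_1(x):=\min_{q'\ll q}\ \max_{a\in A(x;(p,q'))}g_a(x),\qquad s_2(x):=\max_{p'\ll p}\ \min_{a\in A(x;(p',q))}g_a(x).$$

Thus $s_1(x)$ is the payoff that sender 1 secures by silence against small moves by his rival, if ties are broken in his favour. Likewise, $s_2(x)$ is the payoff to which a silent sender 2 can hold him if ties favour sender 2.

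**Theorem 2 (comparison principle).** If $w$ is a sub-solution and $\tilde w$ a super-solution, then

$$\max_X\,(w-\tilde w)\le\sup_X\,(s_1-s_2).$$

The proof is in appendix D. Lemma 1 alone would bound $w-\tilde w$ by the largest jump $\max(u^+-u^-)$. Theorem 2 says that a jump counts only to the extent that *both* senders can defend their side of it without speaking. The bound is attained in the two-seller example, where $v^+-v^-=s_1-s_2=1$ at $(1,1)$.

### 4.2 Stand-offs

**Definition 3.** A belief $x=(p,q)$ is a *stand-off* if $A(x)$ can be partitioned into sets $G$ and $B$ such that $G$ meets $A(x;(p,q'))$ for every $q'\ll q$, and $B$ meets $A(x;(p',q))$ for every $p'\ll p$.

This property involves only the receiver's preferences.

**Theorem 3 (uniqueness).** Fix the receiver's payoff $r$. The following are equivalent.

1. For every $g$ and every prior, all equilibria have the same payoff.
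2. There is no stand-off.

These conditions hold for Lebesgue-almost every $r\in\mathbf R^{A\times K\times L}$.

*Proof.* If $s_1(x)>s_2(x)$, then $x$ is a stand-off: take $G=\{a\in A(x):g_a(x)\ge s_1(x)\}$ and $B=A(x)\setminus G$. So condition 2 implies $s_1\le s_2$, whatever $g$ may be. Then $v^+=v^-$ by Theorems 1 and 2, which gives condition 1. The converse and the final claim are proved in appendix E. ∎

With two actions, the criterion is especially simple. Let $\varphi(k,l)$ be the receiver's gain from choosing the first action over the second, extended bi-affinely to beliefs. An affine function that is non-negative on the face of $q$ and zero at $q$ vanishes on that face. So $(p,q)$ is a stand-off exactly if

$$\varphi(p,l)=0\ \text{ for all }l\in\operatorname{supp}q\qquad\text{and}\qquad\varphi(k,q)=0\ \text{ for all }k\in\operatorname{supp}p.$$

For a buyer choosing between products of qualities $k\in K\subset\mathbf R$ and $l\in L\subset\mathbf R$, we have $\varphi(k,l)=k-l$. There is then a stand-off if and only if $K$ and $L$ have a quality in common.

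### 4.3 Robustness of the value

**Corollary 1.** Suppose that $s_1\le s_2$, as is the case if there is no stand-off. Then $v:=v^+=v^-$ is continuous and is the unique solution. Furthermore:

(a) Let $u$ be the pointwise median of $u^-$, $v$ and $u^+$. Then $v=\operatorname{cav}\min\{u,v\}=\operatorname{vex}\max\{u,v\}$, and there is an equilibrium in Markov strategies in which the receiver delivers $u(x_\infty)$.

(b) For each $\varepsilon>0$, each sender has a Markov strategy that guarantees $v$ up to $\varepsilon$, from every belief and under every tie-breaking rule.

(c) Let $h_m$ be continuous functions such that whenever $x_m\to x$, all limit points of $h_m(x_m)$ in $[-\infty,\infty]$ lie in $[u^-(x),u^+(x)]$. Then $Mh_m\to v$ uniformly.

(d) Consider the discounted splitting game with any Borel flow payoff between $u^-$ and $u^+$. Its upper and lower values converge uniformly to $v$ as the discount rate vanishes.

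The proof is in appendix F. Part (c) covers, for instance, a receiver who makes logit errors of vanishing size.

## Appendices

### A Proof of Lemma 2

We have $Mf_n^-(x)\le z\le Mf_n^+(x)$. By continuity of $M$, some convex combination $f_n$ of $f_n^-$ and $f_n^+$ satisfies $Mf_n(x)=z$. For large $n$, we have $f_n(x)\le f_n^+(x)<z$. Observation 1 then gives a splitting $(\lambda_n^j,p_n^j)_{j=1}^{|K|}$ of $p$ (repeating posteriors if necessary) such that

$$z_n^j:=Mf_n(p_n^j,q)=f_n(p_n^j,q)\qquad\text{and}\qquad\sum_j\lambda_n^jz_n^j=z.$$

Pass to a subsequence along which $(\lambda_n^j,p_n^j,z_n^j)\to(\lambda^j,p^j,z^j)$ for each $j$.

For $n\ge m$, we have $f_m^-\le f_n\le f_m^+$, and hence $Mf_m^-\le Mf_n\le Mf_m^+$. The bounding functions are continuous. So $z^j$ lies between the values of $f_m^\pm$ at $(p^j,q)$, and also between those of $Mf_m^\pm$. Letting $m\to\infty$ places $z^j$ in the two required intervals.

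Discard zero weights, and merge equal posteriors by averaging their $z^j$. The resulting splitting is not silent, since otherwise $z\le u^+(x)$. ∎

### B Proof of Lemma 3

The sequence

$$w(p_0,q_0),\ w(p_1,q_0),\ w(p_1,q_1),\ w(p_2,q_1),\ \dots$$

is a bounded submartingale. Steps in $p$ preserve its mean by hypothesis. Steps in $q$ weakly raise it, because $w$ is convex in $q$ and $q_{t+1}$ has mean $q_t$ conditional on the history and $p_{t+1}$. So $W$ exists a.s., and $\mathbf E(W)\ge w(x_0)$.

We have $f(p_{t+1},q_t)\ge w(p_{t+1},q_t)$ for every $t$. This remains true after the game ends, because sender 1 chose silence in its final period. Since $(p_{t+1},q_t)\to x_\infty$, upper semi-continuity gives $f(x_\infty)\ge W$. ∎

### C Construction of equilibria for Theorem 1

Fix $z_0\in[v^-(x_0),v^+(x_0)]$. Attach to each history a *promise* $z_t\in[v^-(x_t),v^+(x_t)]$, and prescribe play as follows.

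- If $u^-(x_t)\le z_t\le u^+(x_t)$, both senders are silent and the receiver delivers $z_t$.
- If $z_t>u^+(x_t)$, sender 1 plays the splitting from Lemma 2 and sender 2 is silent. If $p^j$ is drawn, then $z_{t+1}=z^j$.
- If $z_t<u^-(x_t)$, the same happens with the roles reversed.

Deviations override these rules.

- If sender 1 deviates and the game continues, then $z_{t+1}=v^-(x_{t+1})$. If only sender 2 deviates, then $z_{t+1}=v^+(x_{t+1})$.
- If the game ends because the prescribed speaker is silent, the receiver delivers $u^-(x_t)$ if that was sender 1, and $u^+(x_t)$ if it was sender 2.
- If the game never ends, she delivers $u^-(x_\infty)$ if sender 1 deviates infinitely often, and $u^+(x_\infty)$ otherwise.

Absent further deviations, the game ends within two periods, with expected payoff equal to the current promise. It remains to show that no deviation is profitable.

Start from any history, and let sender 1 conform from then on while sender 2 plays arbitrarily. Let $y_t$ be the realised $z^j$ if sender 1 speaks in period $t$, and let $y_t=z_t$ if he is silent. In both cases, $y_t$ has conditional mean $z_t$, and

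$$y_t\le u^+(p_{t+1},q_t)\qquad\text{and}\qquad y_t\le v^+(p_{t+1},q_t).\tag{1}$$

Once the game has ended, let all later promises and $y$'s equal the payoff delivered.

Conditional on the history and $p_{t+1}$, the mean of $z_{t+1}$ is at least $y_t$. There are three cases:

- If sender 2 conforms, it equals $y_t$.
- If he deviates and the game continues, it is at least $v^+(p_{t+1},q_t)\ge y_t$, by convexity of $v^+$ in $q$.
- If his deviation ends the game, it is $u^+(x_t)\ge y_t$.

So $z_t,y_t,z_{t+1},y_{t+1},\dots$ is a bounded submartingale. If the game ends, the payoff equals its limit. If not, the payoff is $u^+(x_\infty)$, which is at least the limit by (1) and upper semi-continuity. Hence sender 2 cannot push the expected payoff below the initial promise.

The argument for sender 1 is symmetric. If sender 2 conforms and the game never ends, then sender 1 must have deviated infinitely often, so the receiver delivers $u^-(x_\infty)$. ∎

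### D Proof of Theorem 2

Fix $\eta>0$. Choose $\kappa>0$ and an open ball $\Theta\subset\mathbf R^A$ about the origin, small enough that for every $\theta\in\Theta$, the function

$$\Phi_\theta(y):=w(y)-\tilde w(y)+\kappa|y|^2+\sum_{a\in A}\theta_ar_a(y)$$

is uniformly within $\eta$ of $w-\tilde w$. Each $\Phi_\theta$ is upper semi-continuous, so it has a maximiser on $X$. Any maximiser $x$ satisfies

$$w(x)-\tilde w(x)\ge\max_X(w-\tilde w)-2\eta.\tag{2}$$

It suffices to find one at which $w(x)\le s_1(x)$ and $\tilde w(x)\ge s_2(x)$, since $\eta$ is arbitrary.

*Step 1: a maximiser with a kink.* For non-empty $T\subseteq A$, let $C_T$ be the set of $\theta\in\Theta$ for which $\Phi_\theta$ has a maximiser $y$ with $T\subseteq A(y)$. Each $C_T$ is closed in $\Theta$. This is because $X$ is compact, $A(\cdot)$ has a closed graph, and $\Phi_\theta$ is upper semi-continuous and varies continuously with $\theta$ in the supremum norm.

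These finitely many closed sets cover $\Theta$, so at least one has non-empty interior. Let $T$ be maximal under inclusion among the sets for which $C_T$ has non-empty interior. For $T'\supsetneq T$, the set $C_{T'}$ is nowhere dense. We may therefore pick $\theta$ in the interior of $C_T$ and outside all such $C_{T'}$. Write $\Phi:=\Phi_\theta$, and let $x=(p,q)$ be a maximiser with $T\subseteq A(x)$. By the choice of $\theta$, we have $A(x)=T$.

There is an $\varepsilon>0$ such that for all $a,b\in T$, the point $\theta+\varepsilon(e_a-e_b)$ lies in $C_T$, where $e_a,e_b$ are unit vectors. So $\Phi+\varepsilon(r_a-r_b)$ has a maximiser at which $r_a=r_b$, and its maximum is thus at most $\Phi(x)$. Writing $\omega(y):=\max_{a,b\in T}|r_a(y)-r_b(y)|$, we conclude that

$$\Phi(y)\le\Phi(x)-\varepsilon\,\omega(y)\quad\text{for all }y\in X.\tag{3}$$

*Step 2: moving $q$.* Fix $q'\ll q$. For $t\in[0,1)$, let $q^t:=(1-t)q+tq'$, which lies in the relative interior of the face of $q$. Let $N$ be a compact neighbourhood of $p$ in the relative interior of its face. (If that face is a point, then $N=\{p\}$.) For $\hat p\in N$, define

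$$D_t(\hat p):=w(\hat p,q^t)-w(\hat p,q),\qquad\Psi_t(\hat p):=\Phi(\hat p,q)-\tfrac\kappa2|\hat p-p|^2+D_t(\hat p).$$

By continuity of saddle functions on relative interiors, each $\Psi_t$ is continuous, and $\Psi_t\to\Psi_0$ uniformly as $t\downarrow0$. The unique maximiser of $\Psi_0$ is $p$. So maximisers $p^t$ of $\Psi_t$ converge to $p$, and lie in the relative interior of $N$ for small $t$.

Now $\Psi_t$ is the sum of $w(\cdot,q^t)$, the convex function $-\tilde w(\cdot,q)$, and a strictly convex quadratic. Hence $w$ is not flat in $p$ at $(p^t,q^t)$. As $w$ is a sub-solution,

$$w(p^t,q^t)\le u^+(p^t,q^t)\quad\text{for small }t>0.\tag{4}$$

*Step 3: the receiver stays nearly indifferent.* Combining $\Psi_t(p^t)\ge\Psi_t(p)$ with (3) yields

$$\varepsilon\,\omega(p^t,q)\le D_t(p^t)-D_t(p).\tag{5}$$

Since $w$ is convex in $q$, the quotient $D_t(\hat p)/t$ is increasing in $t$. Since $q$ is relatively interior to its face, $d:=\lim_{t\downarrow0}D_t(p)/t$ is finite. For any fixed $\tau\in(0,1)$,

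$$\limsup_{t\downarrow0}\frac{D_t(p^t)}t\le\lim_{t\downarrow0}\frac{D_\tau(p^t)}\tau=\frac{D_\tau(p)}\tau.$$

The right-hand side tends to $d$ as $\tau\downarrow0$. Therefore (5) implies

$$\omega(p^t,q)=o(t).\tag{6}$$

*Step 4: conclusion.* Since $A$ is finite, there are an action $a$ and a sequence $t\downarrow0$ along which $a\in A(p^t,q^t)$ and $g_a(p^t,q^t)=u^+(p^t,q^t)$. Then $a\in A(x)=T$, and (4) gives $g_a(x)\ge w(x)$ in the limit. For every $b\in T$,

$$0\le(r_a-r_b)(p^t,q^t)=(1-t)\,(r_a-r_b)(p^t,q)+t\,(r_a-r_b)(p^t,q').$$

Dividing by $t$ and using (6), we obtain $r_a(p,q')\ge r_b(p,q')$. So $a\in A(x;(p,q'))$ and $g_a(x)\ge w(x)$. As $q'\ll q$ was arbitrary, $s_1(x)\ge w(x)$.

Exchanging the senders replaces $(w,\tilde w)$ by $(-\tilde w,-w)$, and leaves $\Phi$ and (3) unchanged. Steps 2–4 therefore also give $s_2(x)\le\tilde w(x)$ at the same $x$. Together with (2), this proves the theorem. ∎

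### E Remainder of the proof of Theorem 3

*A stand-off permits multiple payoffs.* Let $x=(p,q)$ be a stand-off with partition $(G,B)$, and fix $a_0\in A(x)$. Set $g_a\equiv1$ for $a\in G$ and $g_b\equiv0$ for $b\in B$. For $c\notin A(x)$, let $\gamma_c:=r_{a_0}(x)-r_c(x)>0$ and

$$g_c(p',q'):=\frac{(r_c-r_{a_0})(p,q')-(r_c-r_{a_0})(p',q)}{\gamma_c}.$$

These functions are affine in each argument, so they are the expected values of some payoff $g$.

Take $q'\ll q$. If some $c\notin A(x)$ is optimal at $(p,q')$, then $g_c(p,q')\ge1$. Otherwise an action in $A(x)$ is optimal there, and then so is an action in $G$. In either case, $u^+(p,q')\ge1$.

Similarly, take $p'\ll p$. Either some $c\notin A(x)$ is optimal at $(p',q)$, in which case $g_c(p',q)\le-1$, or an action in $B$ is. So $u^-(p',q)\le0$.

Splittings of $q$ stay in its face, so (MZ) gives $Mf_n^+(x)\ge(\operatorname{vex}f_n^+)(x)\ge1$. Likewise $Mf_n^-(x)\le0$. By Theorem 1, every number in $[0,1]$ is an equilibrium payoff at the prior $x$.

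*Almost every receiver has no stand-off.* Fix $r$, and add a constant $t_a$ to each $r_a$. For each product of faces and each set $\{a_0,\dots,a_m\}\subseteq A$ with $m\ge1$, consider the smooth map $(r_{a_i}-r_{a_0})_{i=1}^m$ on the relative interior of that product. By Sard's theorem, for almost every $t\in\mathbf R^A$, the point $(t_{a_0}-t_{a_i})_{i=1}^m$ is a regular value of each of these finitely many maps.

Fix such a $t$, and suppose that $x=(p,q)$ is a stand-off for the perturbed receiver, with partition $(G,B)$. Both $G$ and $B$ are non-empty. By regularity, there is a direction $(\alpha,\beta)$, tangent to the faces of $p$ and $q$, along which every $r_b$ with $b\in B$ grows strictly faster than every $r_a$ with $a\in G$. Extending payoffs bilinearly, this says that

$$r_a(\alpha,q)+r_a(p,\beta)<r_b(\alpha,q)+r_b(p,\beta)\quad\text{for all }a\in G,\ b\in B.$$

Apply Definition 3 with $q'=q+\tau\beta$ and $p'=p-\tau\alpha$ for small $\tau>0$. It yields an $a\in G$ that maximises $r_\bullet(p,\beta)$ over $A(x)$, and a $b\in B$ that minimises $r_\bullet(\alpha,q)$ over $A(x)$. This pair violates the displayed inequality.

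The set of $r$ that admit a stand-off is semi-algebraic, hence measurable. By Fubini's theorem, it is null. ∎

### F Proof of Corollary 1

Theorems 1 and 2 give $v^+=v^-$. This function is both upper and lower semi-continuous, and is a solution. Any solution lies between $v^-$ and $v^+$, so it is the only one. By Dini's theorem, $Mf_n^\pm\to v$ uniformly.

(a) Let sender 1 be silent where $v\le u^+$, and elsewhere play the splitting from Lemma 2 with $z=v(x)$. Each $z^j$ then equals $v(p^j,q)$. So his splitting always preserves the mean of $v$, and $u^+\ge v$ on its support. Since $\min\{u,v\}=\min\{u^+,v\}$, this shows that $v=\operatorname{cav}\min\{u,v\}$.

By Lemma 3 and continuity of $v$, this strategy ensures that $u^+(x_\infty)\ge v(x_\infty)$ a.s. and $\mathbf E(v(x_\infty))\ge v(x_0)$. The first inequality implies $u(x_\infty)\ge v(x_\infty)$, so he guarantees $v$ from every belief. The same holds for sender 2 by symmetry.

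(b) Use the strategies from the proof of Theorem 1, with $n$ large.

(c) For fixed $n$, compactness of $X$ and continuity of $f_n^\pm$ give $f_n^--1/n\le h_m\le f_n^++1/n$ for all large $m$. Apply $M$, and let $n\to\infty$.

(d) For a continuous flow payoff $f$, the discounted values converge uniformly to $Mf$ (Laraki, 2001b; Laraki and Renault, 2020). The upper and lower values in question lie between the discounted values for $f_n^-$ and $f_n^+$. Let the discount rate vanish, and then let $n\to\infty$. ∎

### G The two-seller example

Let $w:=v^\circ+pq/2$, with $w(0,0):=1$. The two branches of $v^\circ$ have equal values and gradients on the diagonal. It follows that $w$ is an upper semi-continuous saddle function with values in $[0,1]$. It exceeds $u^+$ only where $0<p<q$, and there it is flat in $p$. So $w$ is a sub-solution, whence $w\le v^+$.

For the reverse inequality, fix $\delta\in(0,1)$, and let $w_\delta(p,q):=w(p_\delta,q)$, where $p_\delta:=\delta+(1-\delta)p$. This is a continuous saddle function, and it is flat in $q$ wherever $0<q<p_\delta$. At every other belief, we have $w_\delta\ge u^+$:

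- If $q=0$ or $(p,q)=(1,1)$, then $w_\delta=1$.
- Otherwise $q\ge p_\delta$ forces $q>p$, so that $u^+=0$.

Since $v^+$ is a sub-solution, Lemma 1 gives $v^+\le w_\delta$. Letting $\delta\to0$ yields $v^+=w$. The formula for $v^-$ follows from the symmetry $v^-(p,q)=1-v^+(q,p)$. ∎
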